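\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[a4paper,includeheadfoot,margin=2.54cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\St}{\mathrm{St}}

\title{Kneser's Problem and the Erd\H{o}s Matching Problem\\ for Polar Spaces of Large Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 1955, Martin Kneser asked how many colors are needed for the $k$-subsets of an $n$-set if disjoint
sets have to receive different colors. We study this question for the generators of a finite classical polar space.

For Hermitian spaces, for elliptic quadrics, and for parabolic quadrics of even rank with $q \geq 3$,
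we show that the answer is the smallest size $\tau$ of a point set which meets all generators, provided that the rank $d$
exceeds an absolute constant. For instance, the chromatic number for $Q^-(2d+1,q)$ is exactly $q^{d+1}+q^{d-1}$, for every $q$.
More generally, if we only forbid $s+1$ pairwise disjoint generators of one color and $d \geq Cs$, then
the answer is $\lceil \tau/s \rceil$. This is an analog of the theorem of Alon, Frankl, and Lov\'asz.

On the way we solve the Erd\H{o}s matching problem for these spaces in the same range: a largest family without $s+1$ pairwise
disjoint generators consists of the generators through $s$ pairwise non-collinear points.
\end{abstract}

\section{Introduction}

In 1955, Kneser conjectured that for $n \geq 2k$ the $k$-subsets of an $n$-set cannot be split into fewer than $n-2k+2$
intersecting families \cite{Kneser}. Lov\'asz proved this in 1978 \cite{Lovasz}. Alon, Frankl, and Lov\'asz extended the result to
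partitions into families of \textit{matching number} at most $s$, that is, families without $s+1$ pairwise disjoint members \cite{AFL}.
The Erd\H{o}s matching problem asks how large a single family of this kind can be \cite{Erdos}.

Both questions have been transferred to the $k$-spaces of $\FF_q^n$, where subspaces count as \textit{disjoint} when they have only
the zero vector in common. Chowdhury, Godsil, and Royle found the chromatic number for $k=2$ \cite{CGR}.
Blokhuis et al.\ showed that it is $(q^{n-k+1}-1)/(q-1)$ if $n \geq 2k+2$, or if $n = 2k+1$ and $q \geq 3$ \cite{BBC}.
For $n=2k$ and $q \geq 5$ it is $q^k+q^{k-1}$ \cite{BBS,Ihr19}. See \cite{DMW} for results on flags.
Ihringer treated the matching problem for $s$ small in terms of $n$, $k$, and $q$ \cite{Ihr21}.

Here we consider the other classical geometries, the polar spaces. These consist of the totally isotropic (or totally singular) subspaces of a
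non-degenerate form over $\FF_q$. The maximal subspaces are called \textit{generators}, and their vector space dimension $d$ is the \textit{rank}.
There are six types, each with a parameter $e$. In the Hermitian cases $q$ is a square.
\begin{center}
\begin{tabular}{c|cccccc}
 & $Q^+(2d-1,q)$ & $H(2d-1,q)$ & $W(2d-1,q)$ & $Q(2d,q)$ & $H(2d,q)$ & $Q^-(2d+1,q)$ \\ \hline
$e$ & $0$ & $1/2$ & $1$ & $1$ & $3/2$ & $2$
\end{tabular}
\end{center}
For $q$ even, $W(2d-1,q)$ is isomorphic to $Q(2d,q)$, and we always use the latter model.

Let $\chi_s$ be the smallest number of colors for the generators such that each color class has matching number at most $s$.
Thus $\chi_1$ is the chromatic number of the \textit{Kneser graph} of the polar space, in which two generators are adjacent if they are disjoint.
The \textit{star} $\St(P)$ is the family of all generators through a point $P$. A \textit{blocking set} is a set of points whose stars
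cover all generators. Let $\tau$ be the smallest size of a blocking set. Using one color for every $s$ stars, we see that $\chi_s \leq \lceil \tau/s \rceil$.
So Kneser's question takes the following form.

\begin{problem}\label{prob}
  For which polar spaces and which $s$ is $\chi_s = \lceil \tau/s \rceil$?
\end{problem}

The value of $\tau$ is known in several cases.

\begin{theorem}[Metsch \cite{Met98,Met04}, De Beule and Metsch \cite{DBM04,DBM05}]\label{thm:tau}
  Let $d \geq 3$. Then $\tau = q^{d-1}(q^e+1)$ for $Q^-(2d+1,q)$ and for $H(2d,q)$. If $q$ is even or a prime larger than $3$,
  then $\tau = q^d+q^{d-2}$ for $Q(2d,q)$.
\end{theorem}

For most polar spaces, stars are largest intersecting families. This goes back to Stanton \cite{Stanton}, and Pepe, Storme, and Vanhove classified the
extremal families \cite{PSV}. In these spaces it follows that $\chi_1 \geq q^{d-1+e}+1$. We are not aware of a better lower bound in the literature.
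It equals $\tau$ only if the space has an ovoid, and in the cases of Theorem \ref{thm:tau} it is too small by at least $q^{d-2}-1$.

We work with the following spaces:
\begin{enumerate}[(a)]
 \item $H(2d-1,q)$ and $H(2d,q)$,
 \item $Q^-(2d+1,q)$,
 \item $Q(2d,q)$ with $d$ even and $q \geq 3$,
 \item $W(2d-1,q)$ with $q$ odd.
\end{enumerate}
For the first three classes we answer Problem \ref{prob} in large rank.

\begin{theorem}\label{thm:main}
  There is an absolute constant $C$ such that $\chi_s = \lceil \tau/s \rceil$ for all $s \geq 1$ and all polar spaces in (a), (b), or (c) of rank $d \geq Cs$.
  Moreover, in these spaces every color class of an optimal coloring of the Kneser graph is contained in a star.
\end{theorem}

Note that $C$ does not depend on $q$. Together with Theorem \ref{thm:tau} we obtain explicit values.

\begin{corollary}
  Let $d \geq C$. The chromatic number of the Kneser graph is
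  \begin{enumerate}[(i)]
   \item $q^{d+1}+q^{d-1}$ for $Q^-(2d+1,q)$,
   \item $q^{d+1/2}+q^{d-1}$ for $H(2d,q)$,
   \item $q^d+q^{d-2}$ for $Q(2d,q)$ if $d$ is even and $q \geq 4$ is even or prime.
  \end{enumerate}
\end{corollary}

For the proof we have to understand a single color class, and this solves the matching problem. Let $\alpha$ be the size of a star.

\begin{theorem}\label{thm:matching}
  There is an absolute constant $C$ with the following property. Let $Y$ be a family of generators with matching number at most $s$ in a polar space in (a), (b), (c), or (d) of rank $d \geq Cs$.
  Then $|Y| \leq s\alpha$, with equality if and only if $Y$ is the union of the stars of $s$ pairwise non-collinear points.
  If $Y$ is not contained in a union of $s$ stars, then $|Y| < (s-\frac12)\alpha$.
\end{theorem}

If the polar space has a spread, then the inequality $|Y| \leq s\alpha$ follows by averaging over spreads. In large rank, however, no spreads are known for Hermitian
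spaces or for quadrics with $q$ odd. For $s=1$ the bound and the case of equality are in \cite{PSV}, except for $H(2d-1,q)$ with $d$ odd, which is left open there (see also \cite{IM}).
Our argument does not have to distinguish this case.

Let us describe the method and its sources. As in \cite{BBC,BBS}, we combine a stability result for color classes with a lower bound on the number of
subspaces which miss a small point set. Both parts rest on Proposition \ref{prop:level}, a fourth moment bound for functions of degree one.
It is a polar space counterpart of inequalities for Grassmann graphs and bilinear forms in \cite{DKKMS,EKL}. Its proof compares a function with its square
under a Markov operator, an idea familiar from fourth moment theorems \cite{Ledoux}. The last step of the stability argument, in which a member
outside of $s$ dense stars is extended to a matching, follows \cite{Ihr21}. Passing to quotients and counting around a tangent generator
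are standard tools for blocking sets, see \cite{Met98,Met04}.

\section{Preliminaries}

We write $a \lesssim b$ if $a \leq q^{O(1)} b$, where the exponent is an absolute constant. As $q \geq 2$, this notation also absorbs absolute factors.
All dimensions are vector space dimensions.

\subsection{Geometry}

Let $V$ be the underlying vector space, so $|V| \leq q^{2d+2}$. Let $B$ be the sesquilinear form (for a quadric, the polarization of the quadratic form), and let $\perp$
denote orthogonality with respect to $B$. \textit{Points} and \textit{lines} are the $1$-spaces and $2$-spaces of the polar space. A vector is \textit{singular} if it spans a point.
For a $j$-space $S$ of the polar space, the \textit{quotient} $S^\perp/S$ is a polar space of the same type and of rank $d-j$. Put
\begin{align*}
  [d] = \frac{q^d-1}{q-1}, \quad \Omega_d = q^{d-1+e}+1, \quad n_d = [d]\,\Omega_d, \quad N_d = \prod_{j=1}^d \Omega_j, \quad p_d = \prod_{j=0}^{d-1} \frac{1}{1+q^{-j-e}}.
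\end{align*}
Two generators are \textit{neighbors} if they meet in a $(d-1)$-space. The following facts are standard, see \cite[\S9.4]{BCN} and \cite{HT}.

\begin{lemma}\label{lem:facts}
  \begin{enumerate}[(i)]
   \item There are $n_d$ points and $N_d$ generators. A point is collinear with $qn_{d-1}$ other points and lies in $\alpha = N_{d-1}$ generators. A line lies in $\alpha/\Omega_{d-1}$ generators.
   \item A $(d-1)$-space of the polar space lies in $q^e+1$ generators. For a generator $G$ and a point $P \notin G$, the only neighbor of $G$ through $P$ is $G^P := \langle P, P^\perp \cap G \rangle$.
   \item A generator is disjoint to $p_d N_d$ generators, and $p_d > 1/5$.
   \item The generators in a tangent hyperplane $P^\perp$ are those through $P$. Any other hyperplane of $V$ contains no generator, or
   induces a polar space of rank $d$ with parameter $e-1$. In particular, a hyperplane contains at most $(q+1)\alpha$ generators.\hfill\qedsymbol
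  \end{enumerate}
\end{lemma}

In each of the cases (a) to (d) we have $\sum_{j \geq 0} q^{-j-e} = q^{1-e}/(q-1) \leq 2/3$. Hence, in these cases,
\begin{align}
  \frac{[d]}{\Omega_d} < \frac23 \qquad \text{and} \qquad p_{d-1} \geq \exp(-2/3) > 0.513. \label{eq:consts}
\end{align}

\subsection{Eigenvalues}

Let $d \geq 2$. For a real function $g$ on the generators, $\EE g$ is its average and $\EE(g \mid P)$ is its average over $\St(P)$.
The spectra below can be found in \cite[\S9.4]{BCN} and \cite[Chapter 4]{VanhoveThesis}.

The neighbor relation defines the \textit{dual polar graph}. It has valency $k = q^e[d]$ and eigenvalues
\begin{align*}
  \theta_j = q^e[d-j]-[j] \qquad (0 \leq j \leq d),
\end{align*}
which decrease with $j$. Let $V_j$ be the eigenspace of $\theta_j$, and write $g_j$ for the projection of $g$ onto $V_j$.
The characteristic functions of the stars span $V_0+V_1$. The eigenvalue of the Kneser graph on $V_j$, divided by its valency, is
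\begin{align}
  (-1)^j q^{-j(d+e-j)}. \label{eq:kneser}
\end{align}
The adjacency matrix $\Gamma$ of the collinearity graph on the points has the non-trivial eigenvalues $r = q^{d-1}-1$ and $-\Omega_{d-1}$.

Let $M$ be the incidence matrix of points (rows) and generators (columns). Then $MM^T = N_{d-2}(\Omega_{d-1} I + \Gamma)$. So the vectors with sum zero in the column space of $M$
form the eigenspace of $\Gamma$ for $r$. Moreover, $M^TM$ vanishes on $V_j$ for $j \geq 2$ and acts on $V_1$ as multiplication by $\beta_d \alpha$, where
\begin{align*}
  \beta_d = \frac{\Omega_{d-1}+r}{\Omega_{d-1}}, \qquad 1 \leq \beta_d \leq q+1.
\end{align*}
Therefore, every function $g$ satisfies
\begin{align}
  \sum_P \big( \EE(g \mid P) - \EE g \big)^2 = \beta_d \Omega_d \, \EE g_1^2. \label{eq:level1}
\end{align}
Likewise, if $y$ lies in the column space of $M$ and has sum zero, then $\varphi(G) = \sum_{P \in G} y_P$ lies in $V_1$, and
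\begin{align}
  \EE(\varphi \mid P) = \beta_d \, y_P, \qquad \EE \varphi^2 = \frac{\beta_d}{\Omega_d} \sum_P y_P^2. \label{eq:phi}
\end{align}

We also need two forms of the expander mixing lemma.

\begin{lemma}\label{lem:mixing}
  \begin{enumerate}[(i)]
   \item Let $e \geq 1/2$, and let $f$ be a function from the generators to $[0,1]$ with $\EE f = \eta > 0$. The proportion of generators $G$ with
   $\sum_{G' \cap G = 0} f(G') < \frac{1}{10} \sum_{G'} f(G')$ is at most $4q^{-d}/\eta$.
   \item Let $e \geq 1/2$ or let $d$ be even. A family $Z$ with $|Z| \geq 2q^{-d/2}N_d$ has a member which is disjoint to at least $|Z|/10$ members of $Z$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $D$ be the adjacency matrix of the Kneser graph, divided by its valency $p_dN_d$.
  In (i), Equation \eqref{eq:kneser} shows that $\EE (Df-\eta)^2 \leq q^{-d}\eta$. As $p_d > 1/5$, the generators in question satisfy $Df(G) < \eta/2$. Now use Chebyshev's inequality.

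  In (ii), all eigenvalues of $D$ are at least $-q^{-d/2}$. For the characteristic function $f$ of $Z$ and $\eta = \EE f$ we obtain $\EE(f \cdot Df) \geq \eta^2 - q^{-d/2}\eta \geq \eta^2/2$.
  So $Df(G) \geq \eta/2$ for some $G \in Z$.
\end{proof}

\section{A Fourth Moment Bound}

In this section $d \geq 3$ and $e \geq 1/2$. There is no further condition on the polar space.

\begin{lemma}\label{lem:fourth}
  Every $\varphi \in V_1$ satisfies $\EE \varphi^4 \lesssim (\EE \varphi^2)^2 + \EE \big((\varphi^2)_1\big)^2$.
\end{lemma}
\begin{proof}
  Put $\lambda = \theta_1/k$. Then $q^{-2} \leq \lambda \leq 1/2$. We have
  \begin{align*}
    \theta_1^2 - k\theta_2 = q^{d+e}\left(q^{e-2}+1+\tfrac{2}{q}\right)+1-q^e > 0,
  \end{align*}
  so $\theta_j/k \leq \lambda^2$ for all $j \geq 2$.

  We may assume that $m = \EE \varphi^4$ is positive. Let $G$ be a random generator and $G'$ a random neighbor of $G$. Put $X = \varphi(G)$ and $X' = \varphi(G')$, and define $t$ by $\EE (X^2X'^2) = tm$.
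  The pair $(X,X')$ is exchangeable and $\EE(X' \mid G) = \lambda X$. Hence $\EE\big(XX'(X^2+X'^2)\big) = 2\lambda m$, and the Cauchy-Schwarz inequality gives
  \begin{align*}
    4\lambda^2m^2 \leq \EE (X^2X'^2) \cdot \EE (X^2+X'^2)^2 = 2t(1+t)m^2.
  \end{align*}
  This forces $t \geq \frac43 \lambda^2$, as otherwise $t < \frac13$ and $t(1+t) < \frac{16}{9}\lambda^2$.
  On the other hand, expanding $\varphi^2$ in the eigenspaces yields
  \begin{align*}
    tm = \sum_{j=0}^d \frac{\theta_j}{k} \, \EE \big((\varphi^2)_j\big)^2 \leq (\EE \varphi^2)^2 + \EE \big((\varphi^2)_1\big)^2 + \lambda^2 m.
  \end{align*}
  So the first two terms on the right add up to at least $\lambda^2m/3$.
\end{proof}

For a non-empty family $Z$ of generators, let $x_P$ be the proportion of members of $Z$ which contain the point $P$. The average of the $x_P$ is $1/\Omega_d$. Put
\begin{align*}
  y_P = x_P - \frac{1}{\Omega_d}, \qquad \sigma(Z) = \sum_P y_P^2.
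\end{align*}
The expected number of common points of two independent random members of $Z$ is
\begin{align}
  \sum_P x_P^2 = \frac{[d]}{\Omega_d} + \sigma(Z). \label{eq:common}
\end{align}
Our next result says that $\sigma(Z)$ is small unless $Z$ is very small or concentrated in a hyperplane.

\begin{proposition}\label{prop:level}
  Let $|Z| = \zeta\alpha > 0$ and $\sigma = \sigma(Z)$. Let $z$ be the largest proportion of members of $Z$ which lie in one hyperplane of $V$. Then
  \begin{align*}
    \zeta \sigma^3 \lesssim z^2 + q^{-d}\sigma.
  \end{align*}
\end{proposition}
\begin{proof}
  The vector $y$ lies in the column space of $M$ and has sum zero. Put $\varphi(G) = \sum_{P \in G} y_P$. The average of $\varphi$ over $Z$ is $\sum_P x_Py_P = \sigma$, so
  $\EE \varphi^4 \geq \zeta\sigma^4/\Omega_d$ by convexity. By \eqref{eq:phi}, $(\EE \varphi^2)^2 \lesssim q^{-2d}\sigma^2$.
  In view of Lemma \ref{lem:fourth} and Equation \eqref{eq:level1}, it suffices to show that
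  \begin{align}
    \sum_P \big( \EE(\varphi^2 \mid P) - \EE \varphi^2 \big)^2 \lesssim z^2\sigma + q^{-d}\sigma^2. \label{eq:goal}
  \end{align}
  Tangent hyperplanes show that $z \geq \max_P x_P \geq 1/\Omega_d$. Hence $|y_P| \leq z$ and
  \begin{align}
    \sum_P y_P^4 \leq z^2\sigma. \label{eq:y4}
  \end{align}

  First we compute $\EE(\varphi^2 \mid P)$. For a line $\ell$ through $P$, put $y'_\ell = \sum_{Q \in \ell \setminus \{P\}} y_Q$. We view $y'$ as a vector on the points of the quotient at $P$.
  The linear map $y \mapsto y'$ sends the characteristic vector of a generator $G$ to $q$ times that of $G/P$ if $P \in G$, and to that of $G^P/P$ otherwise.
  So $y'$ lies in the column space of the incidence matrix of the quotient. Its sum is $(\Gamma y)_P = ry_P$. For $G \in \St(P)$ we have $\varphi(G) = y_P + \sum_{P \in \ell \subseteq G} y'_\ell$.
  Thus \eqref{eq:phi}, applied in the quotient to $y'$ minus its average, gives the variance of $\varphi$ on $\St(P)$. We obtain
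  \begin{align*}
    \EE(\varphi^2 \mid P) = \beta_d^2 y_P^2 + \frac{\beta_{d-1}}{\Omega_{d-1}} \left( \sum_{\ell \ni P} (y'_\ell)^2 - \frac{r^2y_P^2}{n_{d-1}} \right).
  \end{align*}
  Let $y^2$ be the vector with entries $y_P^2$. Then $\sum_{\ell \ni P} (y'_\ell)^2 = (\Gamma y^2)_P + h_P$, where $h_P$ is the sum of $y_Qy_{Q'}$ over all ordered pairs such that $P, Q, Q'$ are distinct points of a line.
  The left hand side of \eqref{eq:goal} is the squared norm of the projection of $(\EE(\varphi^2 \mid P))_P$ orthogonal to the constant vectors.
  The non-trivial eigenvalues of $\Gamma$ have absolute value $\lesssim q^d$. So this squared norm is $\lesssim \sum_P y_P^4 + q^{-2d}\sum_P h_P^2$. By \eqref{eq:y4}, it remains to prove
  \begin{align}
    \sum_P h_P^2 \lesssim q^{2d}z^2\sigma + q^d\sigma^2. \label{eq:goal2}
  \end{align}

  Put $y(v) = y_{\langle v \rangle}$ for singular $v \in V$, and $y(v) = 0$ for all other vectors. Then $\sum_v y(v)^2 = (q-1)\sigma$.
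  Let $\psi$ be the canonical additive character of $\FF_q$. For $t \in \FF_q$, put
  \begin{align*}
    F_t(v) = \sum_{u+u'=v} \psi\big(tB(u,u')\big) \, y(u)y(u').
  \end{align*}
  Averaging over $t$ selects the pairs with $B(u,u')=0$. Hence, if $v$ spans the point $P$, then
  \begin{align}
    \frac1q \sum_{t \in \FF_q} F_t(v) = h_P + (q-2)y_P^2, \label{eq:conv}
  \end{align}
  where the last term comes from the pairs with $u,u' \in \langle v \rangle$.

  Call $t$ \textit{twisted} if the space is symplectic (so $q$ is odd) and $t \neq 0$, or if it is Hermitian and $t \neq \bar t$, where $\bar t = t^{\sqrt q}$.
  If $t$ is not twisted, then $F_t$ and $F_0$ agree on singular vectors. Indeed, let $u$, $u'$, and $u+u'$ be singular. For a quadric this implies $B(u,u')=0$. In the Hermitian case it implies that
  $tB(u,u')$ has trace zero over $\FF_{\sqrt q}$.

  We bound $F_0$ with the Fourier transform $\hat y(f) = \sum_v y(v)\psi(f(v))$, where $f$ is a linear form on $V$. We have $\hat y(0)=0$. Let $f$ have the hyperplane $H$ as its kernel. Let $z_H$ be the proportion of members of $Z$ in $H$, and $z_H'$ the proportion
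  of all generators in $H$. A generator has $[d]$ or $[d-1]$ points in $H$, so
  \begin{align*}
    \hat y(f) = q \sum_{P \in H} y_P = q^d (z_H - z'_H).
  \end{align*}
  As $z_H' \leq (q+1)/\Omega_d \leq (q+1)z$, we see that $|\hat y(f)| \lesssim q^dz$. Parseval's identity gives
  \begin{align}
    \sum_v F_0(v)^2 \leq \max_f |\hat y(f)|^2 \sum_v y(v)^2 \lesssim q^{2d}z^2\sigma. \label{eq:plain}
  \end{align}

  Now let $t$ be twisted. The pairing $\psi\big(tB(u,u')-tB(u',u)\big)$ equals $\psi\big(2tB(u,u')\big)$ or $\psi\big((t-\bar t)B(u,u')\big)$, so it is non-degenerate.
  By the Stone-von Neumann theorem for finite Heisenberg groups, there are unitary matrices $\rho(u)$ of order $\Delta = |V|^{1/2}$ with
  \begin{align*}
    \rho(u)\rho(u') = \psi\big(tB(u,u')\big)\rho(u+u'),
  \end{align*}
  and they are pairwise orthogonal for the trace inner product. The matrix $R = \sum_u y(u)\rho(u)$ satisfies $R^2 = \sum_v F_t(v)\rho(v)$. The Frobenius norm is submultiplicative, so
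  \begin{align}
    \sum_v |F_t(v)|^2 = \frac{\|R^2\|^2}{\Delta} \leq \frac{\|R\|^4}{\Delta} = \Delta (q-1)^2\sigma^2 \lesssim q^d\sigma^2. \label{eq:twisted}
  \end{align}
  Now \eqref{eq:goal2} follows from \eqref{eq:y4}, \eqref{eq:conv}, \eqref{eq:plain}, and \eqref{eq:twisted}.
\end{proof}

\section{Proof of the Matching Theorem}

\paragraph*{Assumption} Throughout this section the polar space is as in (a), (b), (c), or (d), and $d \geq Cs$ for a sufficiently large absolute constant $C$. We put
\begin{align*}
  \delta = q^{-d/5}, \qquad \varepsilon = q^{-d/10}.
\end{align*}
Note that $100^s \leq q^{7d/C}$. We deduce Theorem \ref{thm:matching} from the following more precise statement.

\begin{theorem}\label{thm:structure}
  Let $Y$ have matching number at most $s$. Then there is a set $S$ of at most $s$ points such that the following holds.
  \begin{enumerate}[(i)]
   \item At most $\varepsilon\alpha$ members of $Y$ contain no point of $S$.
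   \item If $|S|=s$ and some member of $Y$ contains no point of $S$, then some point of $S$ lies in at most $0.49\alpha$ members of $Y$.
  \end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:stars}
  Let $P_1, \ldots, P_t$ be distinct points, where $t \leq s+1$. Let $Z_i \subseteq \St(P_i)$ with $|Z_i| \geq \delta\alpha$. Then there are pairwise disjoint generators $G_i \in Z_i$.
\end{lemma}
\begin{proof}
  Remove from each $Z_i$ the members which contain some $P_j$ with $j \neq i$. These are at most $s\alpha/\Omega_{d-1} \leq \delta\alpha/2$ members.

  Fix $i \neq j$ and put $\ell = \langle P_i, P_j \rangle$. Consider the sets $\St(P_i) \setminus \St(P_j)$ and $\St(P_j) \setminus \St(P_i)$.
  If the two points are not collinear, then $G \mapsto G \cap \ell^\perp$ maps each set bijectively onto the generators of $\ell^\perp$, a polar space of rank $d-1$.
  If they are collinear, then $G \mapsto \langle \ell, G \cap \ell^\perp \rangle/\ell$ maps each set onto the generators of the quotient at $\ell$, which has rank $d-2$, and all fibers have size $q^{d-2+e}$.
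  In both cases, $G$ from the first set and $G'$ from the second set are disjoint if and only if their images are disjoint. Indeed, $G \cap G'$ lies in $\ell^\perp$ and meets $\ell$ trivially.
  Conversely, if $u \in G \setminus \ell$ and $u' \in G'$ satisfy $u-u' = v_i+v_j$ with $v_i \in P_i$ and $v_j \in P_j$, then $u-v_i = u'+v_j$ is a non-zero vector of $G \cap G'$.

  Put $\eta = 10^{-s}\delta/2$ and suppose that $|Z_j| \geq \eta\alpha$. Apply Lemma \ref{lem:mixing} (i) in the smaller polar space to the function which records the density of $Z_j$ in each fiber.
  We see that at most $4q^{2-d}\alpha/\eta$ members of $Z_i$ are disjoint to fewer than $|Z_j|/10$ members of $Z_j$.

  As $4sq^{2-d} < \eta^2$, there is a $G_1 \in Z_1$ which is disjoint to at least a tenth of each $Z_j$ with $j>1$. Replace each such $Z_j$ by its members disjoint to $G_1$, and continue with $Z_2$.
  Every family shrinks at most $s$ times, so its size never drops below $\eta\alpha$.
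\end{proof}

\begin{lemma}\label{lem:hyperplane}
  Any $\delta\alpha$ or more generators in a non-tangent hyperplane include $s+1$ pairwise disjoint ones.
\end{lemma}
\begin{proof}
  The hyperplane induces a polar space of rank $d$ with parameter $e-1$. If $e-1=0$, then we are in case (c), so $d$ is even. Our family has density at least $\delta/(q+1)$ in this space.
  As $10^{-s}\delta/(q+1) \geq 2q^{-d/2}$, we can apply Lemma \ref{lem:mixing} (ii) $s$ times, passing each time to the members disjoint to the chosen one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
  Let $S$ be the set of points which lie in at least $\delta\alpha$ members of $Y$. By Lemma \ref{lem:stars}, $|S| \leq s$. Let $Y'$ consist of the members of $Y$ which contain no point of $S$.
  Every hyperplane contains fewer than $\delta\alpha$ members of $Y'$. For tangent hyperplanes this holds by the definition of $S$, and for the others by Lemma \ref{lem:hyperplane}.

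  Let $Z \subseteq Y'$ with $|Z| = \zeta\alpha$ and $\zeta \geq 6^{-s}\varepsilon$. If $\sigma(Z) \geq 1/6$, then Proposition \ref{prop:level} gives $\zeta \lesssim (\delta/\zeta)^2 + q^{-d}$, so
  $\zeta \lesssim \delta^{2/3} = q^{-2d/15}$. This contradicts $\zeta \geq 6^{-s}q^{-d/10}$. Hence $\sigma(Z) < 1/6$. By \eqref{eq:consts} and \eqref{eq:common}, two random members of $Z$ have on average fewer than $5/6$ common points.
  So some member of $Z$ is disjoint to at least $|Z|/6$ members of $Z$. If $|Y'| > \varepsilon\alpha$, then we can use this $s$ times in succession and find $s+1$ pairwise disjoint members of $Y'$. This shows (i).

  For (ii), let $G_0 \in Y'$. Suppose that each point of $S$ lies in at least $\delta\alpha$ members of $Y$ which are disjoint to $G_0$. Then Lemma \ref{lem:stars} extends $G_0$ to $s+1$ pairwise disjoint members, a contradiction.
  So this fails for some $P \in S$. A generator $G$ through $P$ meets $G_0$ if and only if $G/P$ meets $G_0^P/P$, so there are $(1-p_{d-1})\alpha$ such generators.
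  By \eqref{eq:consts}, $P$ lies in at most $(1-p_{d-1}+\delta)\alpha \leq 0.49\alpha$ members of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matching}]
  If $Y$ is not contained in a union of $s$ stars, then Theorem \ref{thm:structure} gives $|Y| \leq (s-1+0.49+\varepsilon)\alpha < (s-\frac12)\alpha$.
  A union of $s$ stars has matching number at most $s$ and size at most $s\alpha$. It has size $s\alpha$ precisely if the $s$ points are pairwise non-collinear.
  Such points exist: if $(u_1,v_1), \ldots, (u_d,v_d)$ are mutually orthogonal hyperbolic pairs, then we can take $\langle u_i + v_1 + \cdots + v_{i-1} \rangle$ for $1 \leq i \leq s$.
\end{proof}

\section{Proof of the Main Theorem}

We start with two lemmas on point sets which are too small to be blocking sets. They hold for Hermitian spaces and for elliptic and parabolic quadrics of every rank.
Write $\tau_d$ for the value of $\tau$ in rank $d$. Counting generators shows that $\tau_d \geq \Omega_d$. We also have
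\begin{align}
  \tau_d \leq q\tau_{d-1}. \label{eq:cone}
\end{align}
To see this, view a blocking set of the quotient at $P$ as a set of lines through $P$, and take all their points except $P$.
A generator through $P$ contains one of these lines. For any other generator $G$, one of the lines lies in $G^P$ and therefore meets $G$.

Clearly, $\tau_1 = q^e+1$. The spaces $H(3,q)$ and $Q(4,q)$ have ovoids, namely suitable hyperplane sections, so there $\tau_2 = q^{1+e}+1$.
Hence \eqref{eq:cone} gives $\tau_d \leq q^{d-1+e}+q^{d-1}$ for $e>1$, and $\tau_d \leq q^{d-1+e}+q^{d-2}$ for $e \leq 1$ and $d \geq 2$. In all cases,
\begin{align}
  \tau_d \leq q^{d-1+e} + \tfrac12 q^{d-2+e} \qquad \text{for } d \geq 2. \label{eq:tau}
\end{align}
For a set $A$ of points, let $u(A)$ be the number of generators which \textit{miss} $A$, that is, contain no point of $A$.

\begin{lemma}\label{lem:one}
  If $|A| < \tau_d$, then $\alpha \lesssim u(A)$.
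\end{lemma}
\begin{proof}
  Let $Z$ be the family of generators which miss $A$, and write $|Z| = \zeta\alpha$. This family is not empty, which settles $d \leq 2$. So let $d \geq 3$. We may assume that $\zeta \leq 1$.
  Let $f$ be the characteristic function of $Z$. Put $\mu = \EE f = \zeta/\Omega_d$ and define $\kappa$ by $\EE f_1^2 = \kappa\mu$.

  For $G \in Z$, each point of $A$ lies in exactly one neighbor of $G$. So $G$ has at least $k-|A|$ neighbors in $Z$. Counting the edges inside $Z$ with eigenvalues, we obtain
  \begin{align*}
    k - |A| \leq \mu k + \kappa\theta_1 + (1-\mu-\kappa)\theta_2.
  \end{align*}
  Here $k-\theta_2 = (q+1)\Omega_{d-1}$ and $\theta_1-\theta_2 = q^{d-2+e}+q$. With \eqref{eq:tau} this gives
  \begin{align*}
    \kappa\,(q^{d-2+e}+q) \geq \tfrac12 q^{d-2+e} + q + 1 - \mu(q+1)\Omega_{d-1}.
  \end{align*}
  Hence $\kappa \geq \frac12 - (q+1)/\Omega_d \geq \frac16$. Equation \eqref{eq:level1} for $f$ reads $\zeta^2\sigma(Z) = \beta_d\kappa\zeta$, so $\sigma(Z) \geq 1/(6\zeta)$.
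  By \eqref{eq:common}, $\sigma(Z) \leq [d] \leq q^d$. Thus Proposition \ref{prop:level} shows that $\zeta\sigma(Z)^3 \lesssim 1$. Together we obtain $\zeta^{-2} \lesssim 1$.
\end{proof}

\begin{lemma}\label{lem:many}
  There is a number $K_d$ with $1 \leq K_d \lesssim d$ such that $u(A) \geq (\tau_d-|A|)\,\alpha/K_d$ for all point sets $A$.
\end{lemma}
\begin{proof}
  For $d=1$ we take $K_1=1$. Let $d \geq 2$. Put $a = |A|$, $b = \tau_d-a$, and $\tau' = \tau_{d-1}$. We may assume that $b > 0$.
  For a point $P \notin A$, project $A \cap P^\perp$ into the quotient at $P$. By induction, at least $(\tau'-|A \cap P^\perp|)N_{d-2}/K_{d-1}$ generators through $P$ miss $A$.
  Summing over all $P \notin A$ yields
  \begin{align*}
    [d]\,u(A) \geq \frac{N_{d-2}}{K_{d-1}} \big( (n_d-a)\tau' - aqn_{d-1} \big).
  \end{align*}
  By \eqref{eq:cone}, $a \leq q\tau'-b$. So the last factor is at least
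  \begin{align*}
    b\,(\tau'+qn_{d-1}) + \tau'(n_d - q^2n_{d-1} - q\tau').
  \end{align*}
  We have $\Omega_{d-1} \leq \tau' \leq 2\Omega_{d-1}$. In particular, $\tau'+qn_{d-1} \geq [d]\,\Omega_{d-1}$. Furthermore, $n_d - q^2n_{d-1} = q^{d-1+e}+q+1-q^d \geq -q^d$.
  Hence the displayed expression is at least $[d]\,\Omega_{d-1}(b-L)$, where $L = 2(q^d+2q\Omega_{d-1})/[d] \lesssim 1$. We conclude that
  \begin{align*}
    b \leq K_{d-1}\frac{u(A)}{\alpha} + L.
  \end{align*}
  By Lemma \ref{lem:one}, $L \leq q^{c}u(A)/\alpha$ for an absolute constant $c$. So we can take $K_d = K_{d-1}+q^c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Put $K = K_d$ and $\varepsilon = q^{-d/10}$. If $C$ is large enough, then Theorem \ref{thm:structure} applies and
  \begin{align}
    50qK\varepsilon < 0.01. \label{eq:small}
  \end{align}
  Let $Y_1, \ldots, Y_t$ be a partition of the generators into families of matching number at most $s$, where $st \leq \tau$. Let $S_i$ be the point set which Theorem \ref{thm:structure} provides for $Y_i$.
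  Call the color $i$ \textit{exceptional} if some member of $Y_i$ misses $S_i$. We show that no color is exceptional. Then $\bigcup_i S_i$ is a blocking set, so $st = \tau$. Both assertions of the theorem follow from this.

  Suppose that there are $b \geq 1$ exceptional colors. For each exceptional color $i$ with $|S_i|=s$, mark a point $P_i \in S_i$ which lies in at most $0.49\alpha$ members of $Y_i$.
  Form the union of all $S_i$ as a multiset. At most $b\varepsilon\alpha$ generators miss it.

  First we discard redundant points. As long as there is a marked element whose deletion increases the number of missing generators by at most $\alpha/(2K)$, we delete one such element.
  Let $A$ be the final multiset, and let $m$ be the number of exceptional colors without a marked element in $A$. Each of these colors contributes at most $s-1$ elements to $A$, so $|A| \leq \tau-m$.
  We deleted at most $m$ elements. By Lemma \ref{lem:many},
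  \begin{align*}
    \frac{m\alpha}{K} \leq u(A) \leq b\varepsilon\alpha + \frac{m\alpha}{2K}.
  \end{align*}
  Hence $m \leq 2K\varepsilon b \leq b/2$ and $u(A) \leq 2b\varepsilon\alpha$.

  So at least $b/2$ marked elements $P_i$ remain. For each of them, let $T_i$ be the family of generators which contain $P_i$ and no other element of $A$. These families are pairwise disjoint.
  As $P_i$ was not deleted, $|T_i| > \alpha/(2K)$. In particular, $P_i$ occurs only once in $A$.

  Next we pick a typical one of these points. Put $a_i = |T_i \setminus Y_i|$. A member of $T_i$ with color $j \neq i$ misses $S_j$ or contains a deleted point. Thus
  \begin{align*}
    \sum_i a_i \leq b\varepsilon\alpha + m\alpha \leq 3K\varepsilon b\alpha.
  \end{align*}
  Let $w_i$ be the number of pairs of neighbors $(G,G')$ such that $G \in T_i$ and $G'$ misses $A$. Then $\sum_i w_i \leq k\,u(A) \leq 2b\varepsilon\alpha k$.
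  So $\sum_i (a_i + Kw_i/k) \leq 5K\varepsilon b\alpha$, and we can fix an $i$ with
  \begin{align*}
    a_i \leq 10K\varepsilon\alpha \qquad \text{and} \qquad w_i \leq 10\varepsilon\alpha k.
  \end{align*}
  Then there is a $G \in T_i$ such that at most $20K\varepsilon k$ neighbors of $G$ miss $A$.

  The generator $G$ has $q^{d-1}$ hyperplanes which do not contain $P_i$, so it has $q^{d-1+e}$ neighbors which do not contain $P_i$. Suppose that such a neighbor $G'$ contains a point $Q \in A$.
  Then $Q \notin G$, as $P_i$ is the only point of $A$ in $G$. So $G' = G^Q$, and $P_i \notin G'$ implies that $Q \notin P_i^\perp$. In particular, different neighbors give different points $Q$.
  Using \eqref{eq:tau} and $k \leq 2q\Omega_{d-1}$, we obtain
  \begin{align*}
    |A \cap P_i^\perp| \leq \tau - q^{d-1+e} + 20K\varepsilon k \leq \left( \tfrac12 + 40qK\varepsilon \right) \Omega_{d-1}.
  \end{align*}
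  A point of $P_i^\perp$ other than $P_i$ lies in $\alpha/\Omega_{d-1}$ generators through $P_i$, and a point outside of $P_i^\perp$ lies in none. Therefore $|T_i| \geq (\frac12 - 40qK\varepsilon)\alpha$. By \eqref{eq:small},
  \begin{align*}
    |Y_i \cap \St(P_i)| \geq |T_i| - a_i \geq \left( \tfrac12 - 50qK\varepsilon \right)\alpha > 0.49\alpha.
  \end{align*}
  This contradicts the choice of $P_i$.
\end{proof}

\section{Remaining Cases and Future Work}

We did not compute the constant $C$, and our results say nothing about small rank. For rank $2$ we have $\chi_1=\tau$, since pairwise intersecting lines of a generalized quadrangle are concurrent.
It would be interesting to know whether $\chi_1=\tau$ holds for $Q^-(2d+1,q)$ and $H(2d,q)$ in every rank.

Some bound on $s$ is necessary. Vanhove showed that for $d$ odd, $H(2d-1,q)$ has at most $q^{d/2}+1$ pairwise disjoint generators \cite{Vanhove}.
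So for $s = q^{d/2}+1$ one color suffices, and both of our theorems fail. We do not know where the behavior changes between $s = d/C$ and this value.

Finally, let us go through the polar spaces which Theorem \ref{thm:main} leaves out. For $Q^+(2d-1,q)$ with $d$ odd the Kneser graph is bipartite.
For $Q(2d,q)$ with $d$ odd, one class of generators of a hyperbolic hyperplane section is an intersecting family of size $\alpha$, so Theorem \ref{thm:structure} is false.
Here the Kneser graph is isomorphic to the one on a class of generators of $Q^+(2d+1,q)$, and the natural guess for both spaces is the smallest size of a point set which meets all generators of that class.
For $Q(2d,2)$ the estimates \eqref{eq:consts} fail. For $W(2d-1,q)$ with $q$ odd we have Theorem \ref{thm:structure}, but we know no blocking set which satisfies \eqref{eq:tau}.
Apart from the bipartite case, Problem \ref{prob} remains open for these spaces.

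\end{document}
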